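\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dv}{\operatorname{div}_\Gamma}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}

\title{Stable Locally Corrected Nystr\"om Methods of Arbitrary Order\\ for Boundary Integral Equations in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
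This manuscript shows that boundary integral equations on smooth closed surfaces of any genus can be discretized stably, and to any prescribed order, by a Nystr\"om method in which only $O(1)$ entries per row differ from a kernel value times a quadrature weight. The nodes may be any quasi-uniform point set. The result holds for every uniquely solvable elliptic system of order $-1$, $0$ or $1$, subject on a torus to a winding number condition that the classical operators satisfy. It thus covers the first-kind, second-kind and hypersingular equations for Laplace, Helmholtz, Stokes and elasticity problems. It also holds for the electric field and combined field equations of electromagnetics, which are not elliptic. The construction replaces the operator by a second-kind operator whose kernel is smooth at a fixed multiple of the grid spacing, and then restores the accuracy by a moment correction of small norm. We also prove that diagonal corrections of the single-layer potential cannot exceed the third order obtained by Wu and Martinsson, however the nodes are placed.

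\medskip
\noindent\textbf{Keywords} Nystr\"om method $\cdot$ Singular quadrature $\cdot$ Stability $\cdot$ Boundary integral equations $\cdot$ Electric field integral equation

\noindent\textbf{Mathematics Subject Classification} 65R20 $\cdot$ 65D32 $\cdot$ 65N38 $\cdot$ 47G30
\end{abstract}

\section{Introduction}

\subsection{Nystr\"om discretization and the question of stability}

A boundary value problem for the Laplace, Helmholtz, Stokes, Navier or Maxwell equations can be reduced to a boundary integral equation (BIE)
\begin{equation}\label{eq:BIE}
A\sigma=f\quad\text{on }\Gamma .
\end{equation}
Here $\Gamma\subset\RR^3$ is a smooth closed surface, $\sigma$ and $f$ are smooth $\CC^n$-valued functions, and the kernel $K(x,y)$ of $A$ is smooth for $x\ne y$. The operator may contain a multiple of the identity, and its kernel may be as singular as $|x-y|^{-3}$.

The Nystr\"om method starts from a quadrature rule for smooth functions, with $N\sim h^{-2}$ nodes $x_j$ at spacing $h$ and weights $w_j$. It replaces \eqref{eq:BIE} by a square system
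\begin{equation}\label{eq:system}
\sum_{j=1}^N\bA(i,j)\,\sigma_j=f(x_i),\qquad i=1,\dots,N .
\end{equation}
We call $\bA$ \emph{locally corrected} if
\begin{equation}\label{eq:local}
\bA(i,j)=K(x_i,x_j)\,w_j\qquad\text{whenever }|x_i-x_j|>\rho h,
\end{equation}
with $\rho$ independent of $h$. Such a matrix is a point-to-point kernel matrix plus a sparse matrix with $O(N)$ entries. This is the form that fast multipole methods and fast direct solvers handle best.

Wu and Martinsson \cite{WM21} constructed high-order matrices of this form for uniform grids on tori, and raised the question of more general geometries. In \cite{WM23} they list three requirements for a singular quadrature: high order, compatibility with fast algorithms, and a linear system that is about as well conditioned as the BIE. We address the question of whether all three can be guaranteed, for general surfaces and general equations.

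The difficulty is the third requirement. If $A$ is the identity plus a weakly singular operator, the corrections have size $O(h)$ and cannot destroy invertibility. For first-kind, strongly singular and hypersingular equations, the corrections are as large as $A$ itself on densities that oscillate at the grid scale. Accuracy on smooth densities then does not imply that \eqref{eq:system} is solvable. For the electric field integral equation (EFIE) the situation is worse: on oscillatory solenoidal currents, the corrections can exceed the operator by a factor $h^{-2}$.

\subsection{Prior work}

The work closest to ours falls into three groups.
\begin{enumerate}
\item \emph{Accuracy of corrected rules.} Local moment fitting goes back at least to Strain \cite{Strain} and Canino et al.\ \cite{Canino}. On uniform grids the moments are given by Epstein zeta functions, and rules of any order are available \cite{WM21,WM23,ChenLi}. On unstructured grids one can use density interpolation \cite{FPB}, or kernel regularization with a radius proportional to a power of $h$ \cite{FPT}. The error estimates in these works concern the evaluation of $A\sigma$ for smooth $\sigma$.

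\item \emph{Stability for second-kind equations.} Gonzalez and Li \cite{GL} proved that local polynomial corrections converge to arbitrary order on general surfaces when $A$ is the identity plus a weakly singular operator. This special case of our main theorem is therefore known. Bruno, Dom\'inguez and Sayas \cite{BDS} analyzed a superalgebraically convergent method for the second-kind equation of sound-soft scattering, with a near field of radius $h^\beta$, $\beta<1$. The stability of two-sided quadrature by expansion for the double layer is studied in \cite{WA}.

\item \emph{Stability for other equations.} On curves there is an extensive theory \cite{PS}. On periodic uniform grids, stability can be characterized through a discrete symbol \cite{DPS}. Beale \cite{Beale} regularized the single-layer kernel at a scale proportional to $h$ in order to control this symbol, and obtained a stable third-order method for doubly periodic water waves. On general surfaces the available theory is mainly for Galerkin methods; see \cite{BH} for the EFIE. Nystr\"om solvers for Maxwell's equations are often supplemented by continuity constraints; see \cite{HMS} and its references.
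\end{enumerate}
We know of no earlier proof that a high-order method of the form \eqref{eq:local} is stable on a general surface for a first-kind equation, a hypersingular equation, or the EFIE.

\subsection{Contributions of the present work}

Let the underlying rule have order $q\ge4$. Every quasi-uniform node set carries such a rule, for every $q$. We construct a matrix satisfying \eqref{eq:local}, given by the formulae \eqref{eq:M}--\eqref{eq:scheme}, and prove the following bounds.
\begin{center}
\begin{tabular}{l|c|c|c}
Equation & Mean-square error & Condition number & Theorem\\ \hline
First kind (order $-1$) & $O(h^{q-2})$ & $O(h^{-1})$ & \ref{thm:elliptic}\\
Second kind or strongly singular (order $0$) & $O(h^{q-1})$ & $O(1)$ & \ref{thm:elliptic}\\
Hypersingular (order $1$) & $O(h^{q-1})$ & $O(h^{-1})$ & \ref{thm:elliptic}\\
Electric field and combined field & $O(h^{q-3})$ & $O(h^{-2})$ & \ref{thm:maxwell}
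\end{tabular}
\end{center}
The first three rows hold for \emph{every} invertible elliptic pseudodifferential system on a connected surface of genus other than one. No symmetry, coercivity or compactness is assumed. On a torus we need one winding number to vanish, as it does for all classical operators. The matrices are uniform isomorphisms between discrete Sobolev spaces, so the condition numbers are those expected from the order of $A$.

The argument has two steps. First, we change the symbol of $A$ at frequencies of size $1/\delta$ and above, so that $A$ becomes an invertible second-kind operator whose kernel is smooth at scale $\delta$. Second, we take $\delta=Lh$ with $L$ \emph{fixed}. The quadrature error for the smooth kernel is then of low order in $h$, but it is small in $1/L$. The moment correction that removes it is small as well, and so it preserves invertibility.

The ingredients have clear ancestors. Regularization for the sake of stability is due to Beale \cite{Beale}, the moment correction is of the type used in \cite{GL,FPB}, and our approximate inverse adapts that of Brakhage \cite{Brakhage}. The term added for Maxwell's equations is a dissipative hyperviscosity. What is new is that these can be combined at a fixed ratio $\delta/h$, on arbitrary nodes and to arbitrary order, for all the operators above.

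\subsection{Organization}

Section \ref{sc:slp} treats the Laplace single-layer potential. It shows the limit of diagonal corrections and describes the new rule. Section \ref{sc:general} defines the rule for a general operator, and Section \ref{sc:stability} reduces its stability to properties of the continuous regularization. These properties are verified for elliptic equations in Section \ref{sc:elliptic} and for Maxwell's equations in Section \ref{sc:maxwell}. The local error analysis and a topological lemma are given in the appendices.

\section{Local corrections of the single-layer potential}\label{sc:slp}

\subsection{Nodes, weights and discrete norms}

Throughout, $\Gamma\subset\RR^3$ is a closed connected $C^\infty$ surface, and $B(x,\varrho)=\{y\in\Gamma:|x-y|\le\varrho\}$. The three Cartesian components of the surface gradient $\nabla_\Gamma$ are vector fields on $\Gamma$, and $X^\alpha$ denotes a product of $|\alpha|$ of them. We set $\Lambda=(1-\Delta_\Gamma)^{1/2}$ and write $\|u\|_s=\|\Lambda^su\|_{L^2}$ for the norm of $H^s$. The parameter $h$ ranges over a set accumulating at $0$ and is always small. The symbol $\lesssim$ hides constants that do not depend on $h$, on the parameter $\delta$ below, or on the functions and vectors being estimated.

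\begin{definition}
A family of rules with nodes $x_j\in\Gamma$ and real weights $w_j$ has \emph{order $q$} if there is a constant $C_0$ such that:
\begin{itemize}
\item[(Q1)] every ball $B(x,h)$ contains at least one and at most $C_0$ nodes, and $|w_j|\le C_0h^2$;
\item[(Q2)] for every smooth $\varphi$,
\[
\Big|\sum_jw_j\varphi(x_j)-\int_\Gamma\varphi\,\d S\Big|\le C_0h^q\sum_{|\alpha|\le q}\|X^\alpha\varphi\|_{L^1}.
\]
\end{itemize}
\end{definition}

We fix such a family, with $q\ge4$ an integer. The trapezoidal rule on a torus has every such order, by Poisson summation. So do overlapping trapezoidal grids joined by a partition of unity, since no separation of the nodes is required. Composite rules of degree $q-1$ on quasi-uniform triangulations of smooth patches have order $q$ by the Bramble--Hilbert lemma. Remark \ref{rmk:clouds} treats arbitrary nodes.

Let $Ru=(u(x_j))_{j=1}^N$. For nodal vectors $v$ we use the norms
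\[
\|v\|_{0,h}^2=h^2\sum_j|v_j|^2,\qquad
\|v\|_{1,h}^2=\|v\|_{0,h}^2+\sum_{|x_i-x_j|\le4h}|v_i-v_j|^2 .
\]
By (Q1), $\|v\|_{1,h}\lesssim h^{-1}\|v\|_{0,h}$.

\begin{lemma}\label{lem:sampling}
For smooth $u$ and $x\in\Gamma$,
\begin{gather}
|u(x)|\lesssim\sum_{|\gamma|\le2}h^{|\gamma|-2}\int_{B(x,h)}|X^\gamma u|\,\d S,\label{eq:point}\\
\|Ru\|_{s,h}\lesssim\|u\|_s+h^2\|u\|_{s+2},\qquad s=0,1.\label{eq:sampling}
\end{gather}
Moreover, every nodal vector can be written as $v=Ru+e$, with $u$ smooth and
\begin{equation}\label{eq:split}
\|e\|_{0,h}\lesssim h\|v\|_{1,h},\qquad \|u\|_s\lesssim h^{1-s}\|v\|_{1,h}\quad(s=1,\dots,q+1).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:point}, multiply $u$ by a cutoff at scale $h$, and integrate the mixed second derivative of the product over a quadrant in a chart centered at $x$. Squaring and summing gives \eqref{eq:sampling} for $s=0$. For $s=1$, apply \eqref{eq:point} to $u$ minus its mean over $B(x_i,5h)$ and use Poincar\'e's inequality.

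By (Q1) there is a partition of unity $\theta_j$, with $\theta_j$ supported in $B(x_j,2h)$ and $|X^\alpha\theta_j|\lesssim h^{-|\alpha|}$. Put $u=\sum_jv_j\theta_j$. On $B(x_i,h)$ we have $u-v_i=\sum_j(v_j-v_i)\theta_j$, where only nodes within $3h$ of $x_i$ contribute. This gives \eqref{eq:split}.
\end{proof}

\subsection{The limit of diagonal corrections}

Let $S_0$ be the Laplace single-layer operator, with kernel $1/(4\pi|x-y|)$. For the trapezoidal rule, a diagonal correction gives an $O(h^3)$ approximation of $S_0$ \cite{WM21}. One might hope to do better by moving the nodes. The next theorem rules this out. Its proof reduces the claim to a bound on sums of distances, of the kind proved for spheres by Beck \cite{Beck}.

\begin{theorem}\label{thm:barrier}
Suppose that the nodes are distinct, and that $\bA(i,j)=w_j/(4\pi|x_i-x_j|)$ for all $i\ne j$. Then, for any choice of the diagonal entries,
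\[
\varepsilon:=\max_{u\in\{1,y_1,y_2,y_3\}}\|\bA Ru-RS_0u\|_{0,h}\gtrsim h^3,
\]
where $y_1,y_2,y_3$ are the coordinate functions.
\end{theorem}

\begin{proof}
Let $\nu$ be the measure with mass $w_j$ at $x_j$, and let $I(\mu,\mu')=\iint|x-y|\,\d\mu(x)\,\d\mu'(y)$. The diagonal entries cancel in the sum
\[
\sum_iw_i\Big(|x_i|^2(\bA R1)_i-\sum_{l=1}^3y_l(x_i)(\bA Ry_l)_i\Big)
=\sum_{i\ne j}w_iw_j\frac{x_i\cdot(x_i-x_j)}{4\pi|x_i-x_j|}=\frac{I(\nu,\nu)}{8\pi}.
\]
In the same way, the smooth function $|y|^2S_01-\sum_ly_lS_0y_l$ has integral $I(\d S,\d S)/8\pi$. By (Q2), it follows that $|I(\nu,\nu)-I(\d S,\d S)|\lesssim\varepsilon+h^q$. Choose $c_h=1+O(h^q)$ so that $\mu=\nu-c_h\,\d S$ has mass zero. The function $x\mapsto\int|x-y|\,\d S(y)$ is smooth on $\Gamma$, so $I(\nu,\d S)=I(\d S,\d S)+O(h^q)$. Hence $|I(\mu,\mu)|\lesssim\varepsilon+h^q$.

The identity $|x|=\pi^{-2}\int_{\RR^3}(1-\cos x\cdot\xi)|\xi|^{-4}\d\xi$ gives $|I(\mu,\mu)|=\pi^{-2}\int|\hat\mu|^2|\xi|^{-4}\d\xi$. Therefore
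\[
\Big|\int\varphi\,\d\mu\Big|^2\lesssim|I(\mu,\mu)|\;\|\Delta\varphi\|_{L^2(\RR^3)}^2,\qquad\varphi\in C_c^\infty(\RR^3).
\]
By (Q1), for a small fixed $c>0$ there are about $h^{-2}$ disjoint balls of radius $ch$ in $\RR^3$ that are centered on $\Gamma$ and contain no node. Let $\varphi$ be a sum of standard bumps of height one on these balls. Then $|\int\varphi\,\d\mu|\gtrsim1$ and $\|\Delta\varphi\|_{L^2}^2\lesssim h^{-3}$. Thus $\varepsilon+h^q\gtrsim h^3$, and the claim follows since $q\ge4$.
\end{proof}

\subsection{A stable correction of high order}

Higher order requires a stencil, which we obtain from local polynomial fits. Let $\pi_x$ be the orthogonal projection of $\RR^3$ onto $T_x\Gamma$. Let $z_i(y)\in\RR^2$ be the coordinates of $\pi_{x_i}(y-x_i)$ in an orthonormal basis. Given an integer $r\ge2$, let $\cP_i$ be the space of $\CC^n$-valued polynomials of degree less than $r$ in $z_i$. These are smooth functions on all of $\Gamma$.

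Let $P_iv\in\cP_i$ be the least squares fit to $v$ at the nodes in $B(x_i,\rho_0h)$. For large $\rho_0$, the points $z_i(x_j)/(\rho_0h)$ come within $1/\rho_0$ of every point of the disc of radius $1/2$. By Markov's inequality, the values at these points control any polynomial of degree less than $r$ once $\rho_0=\rho_0(r)$ is large enough \cite[Ch.~3]{Wendland}. We fix such a $\rho_0$. Then $P_iRp=p$ for $p\in\cP_i$, and
\begin{equation}\label{eq:fit}
\big|\text{coefficient of }z_i^\gamma\text{ in }P_iv\big|\lesssim h^{-|\gamma|}\max_{x_j\in B(x_i,\rho_0h)}|v_j| .
\end{equation}

Fix an even function $\chi\in C_c^\infty(\RR)$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The principal symbol of $S_0$ is $1/(2|\xi|)$. We blend it into the constant $\delta$ by forming
\[
\frac{\chi(\delta|\xi|)}{2|\xi|}+\delta\big(1-\chi(\delta|\xi|)\big).
\]
This function is positive everywhere. In the plane it is the symbol of $\delta I$ plus convolution with $\delta^{-1}k(z/\delta)$, where
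\[
k(z)=\frac1{2\pi}\int_0^2\chi(t)\big(\tfrac12-t\big)J_0(t|z|)\,\d t .
\]
Take $\delta=Lh$ and $r=q-2$. For $|x_i-x_j|\le L\delta$, put $\bM(i,j)=\delta\,\mathbf 1_{i=j}+\delta^{-1}k(z_i(x_j)/\delta)\,w_j$. For all other pairs, put $\bM(i,j)=w_j/(4\pi|x_i-x_j|)$. The corrected rule is
\[
(\bA v)_i=\sum_j\bM(i,j)\big(v_j-(P_iv)(x_j)\big)+(S_0P_iv)(x_i).
\]
Theorem \ref{thm:elliptic} will show that, for one sufficiently large $L$, this is a stable discretization of the first-kind equation $S_0\sigma=f$, with error $O(h^{q-2})$.

\begin{remark}[Point clouds]\label{rmk:clouds}
Any nodes as in (Q1) admit weights of order $q$. Use fits of degree $q-1$ and define the weights by $\sum_jw_jv_j=\int_\Gamma\sum_i\theta_i\,P_iv\,\d S$. Then $|w_j|\lesssim h^2$ by \eqref{eq:fit}, and (Q2) follows from \eqref{eq:point} and the Bramble--Hilbert lemma on each stencil.
\end{remark}

\section{Regularized operators and the general corrected rule}\label{sc:general}

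In this section we isolate the properties of the above construction that the analysis needs.

\subsection{Families of pseudodifferential operators}

We use the standard calculus \cite{Taylor,Stein}. Let $S^s$ be the $n\times n$ symbols of order $s$ and type $(1,0)$ on $T^*\Gamma$, and let $\Psi^s$ be the corresponding operators. We write ``$T_\delta=O(\delta^t)$ in $\Psi^s$'' if $\delta^{-t}T_\delta$ is bounded in the Fr\'echet topology of $\Psi^s$ for small $\delta$, and likewise for symbols. We fix a quantization $\Op:S^s\to\Psi^s$, built from a partition of unity, such that $\Op(b)$ is multiplication by $b$ when $b$ depends only on $x$.

The following facts hold uniformly on bounded sets. Operators in $\Psi^s$ map $H^{t+s}$ to $H^t$. Orders add under composition, and leading symbols multiply, with a remainder of one order lower. The kernel of $T\in\Psi^s$, $s>-2$, satisfies
\begin{equation}\label{eq:CZ}
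|X_y^\alpha T(x,y)|\lesssim|x-y|^{-2-s-|\alpha|},\qquad x\ne y .
\end{equation}
Direct differentiation gives two scaling rules:
\begin{align}
f(x,\delta\xi)&=O(\delta^{-t})\text{ in }S^{-t}\text{ for all }t\ge0,&&\text{if }f\in C_c^\infty(T^*\Gamma);\label{eq:low}\\
f(x,\delta\xi)&=O(\delta^{t})\text{ in }S^{t}\text{ for all }t\ge s,&&\text{if }f\in S^s\text{ vanishes near }\xi=0.\label{eq:high}
\end{align}

From now on, $A$ is a classical pseudodifferential operator of order $m\in\{-1,0,1\}$, with kernel $K$ and homogeneous principal symbol $a(x,\xi)$. The usual layer potential operators on smooth surfaces are of this type \cite{HW,Nedelec}. We set
\[
m_\pm=\max(\pm m,0),\qquad r=q+m-1,\qquad |g|_\delta=\|(1+\delta^2\Lambda^2)^{-1}g\|_0\quad(g\in H^{-2}).
\]
Note that $m=m_+-m_-$ and $2\le r\le q$.

\subsection{Second-kind regularizations}

\begin{definition}\label{def:reg}
A \emph{regularization} of $A$ is a family $A_\delta=\delta^{-m}b+K_\delta$, defined for small $\delta$, with $b\in C^\infty(\Gamma,GL_n(\CC))$ and the following properties.
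\begin{itemize}
\item[(R1)] $K_\delta=O(\delta^{-m-t})$ in $\Psi^{-t}$ for every $t\ge m_-$. If $m=1$, then in addition $A_\delta:H^{s+1}\to H^s$ is bounded uniformly in $\delta$ for each $s\ge0$.
\item[(R2)] There are differential operators $\cD_\delta$ such that $A_\delta-A-\cD_\delta=O(\delta^t)$ in $\Psi^{m+t}$ for every sufficiently large $t$.
\item[(R3)] There is a function $c$ on $T^*\Gamma\setminus0$ such that, in each chart, the full symbol $s_\delta$ of $K_\delta$ satisfies $\delta^ms_\delta(x,\eta/\delta)\to c(x,\eta)$ as $\delta\to0$, locally uniformly for $\eta\ne0$.
\item[(R4)] There are linear maps $W_\delta:H^{-2}\to H^q$ such that $A_\delta W_\delta=K_\delta$ and $\|W_\delta g\|_s\lesssim\delta^{-s}|g|_\delta$ for $s=r,\dots,q$.
\end{itemize}
\end{definition}

By (R1), $K_\delta$ has a smooth kernel. Hence $u=W_\delta g$ is smooth, since $u=\delta^mb^{-1}K_\delta(g-u)$. We define the \emph{model kernel}
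\[
k(x,z)=\frac1{(2\pi)^2}\int_{T_x^*\Gamma}e^{\ii z\cdot\eta}\,c(x,\eta)\,\d\eta,\qquad z\in T_x\Gamma .
\]

\begin{lemma}\label{lem:kernel}
Every regularization has the following properties.
\begin{itemize}
\item[(a)] $|X_y^\alpha K_\delta(x,y)|\lesssim(\delta+|x-y|)^{-2-m-|\alpha|}$.
\item[(b)] $|K_\delta(x,y)-K(x,y)|\lesssim\delta^{2q}|x-y|^{-2-m-2q}$ for $|x-y|\ge\delta$.
\item[(c)] For fixed $L$, the difference $\delta^{2+m}K_\delta(x,y)-k(x,\pi_x(x-y)/\delta)$ tends to $0$ with $\delta$, uniformly for $|x-y|\le L\delta$.
\item[(d)] $\|K_\delta g\|_t\lesssim\delta^{-m-t}|g|_\delta$ for $t\ge m_-$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of $\cD_\delta$ vanishes off the diagonal. So (R2) and \eqref{eq:CZ} give $|X_y^\alpha(K_\delta-K)|\lesssim\delta^t|x-y|^{-2-m-t-|\alpha|}$ for all large $t$. This proves (b), and with \eqref{eq:CZ} for $A$ it proves (a) when $|x-y|\ge\delta$.

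Near the diagonal, use a chart in which $\d S=\sqrt{G(y)}\,\d y$. There
\[
\delta^{2+m}K_\delta(x,y)=\frac1{(2\pi)^2\sqrt{G(y)}}\int_{\RR^2}e^{\ii(x-y)\cdot\eta/\delta}\,\delta^ms_\delta(x,\eta/\delta)\,\d\eta .
\]
By (R1), $|\delta^ms_\delta(x,\eta/\delta)|\lesssim\min(|\eta|^{-1},|\eta|^{-t})$ for every $t\ge1$. Differentiation under the integral proves (a) when $|x-y|\le\delta$. The same bound and (R3) show that $c(x,\cdot)$ is integrable, and that $\delta^ms_\delta(x,\cdot/\delta)\to c(x,\cdot)$ in $L^1$, uniformly in $x$. Now $\d\eta/\sqrt{G(x)}$ is the Euclidean measure on $T_x^*\Gamma$, and the coordinate difference $x-y$ represents $\pi_x(x-y)$ up to $O(|x-y|^2)$. This gives (c).

Finally, (R1) for $t$ and $t+2$ shows that $K_\delta(1+\delta^2\Lambda^2)=O(\delta^{-m-t})$ in $\Psi^{-t}$, which gives (d).
\end{proof}

\subsection{The corrected rule}

Given a regularization and a number $L\ge1$, put $\delta=Lh$ and
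\begin{equation}\label{eq:M}
\bM(i,j)=
\begin{cases}
\delta^{-m}b(x_i)\,\mathbf 1_{i=j}+\delta^{-2-m}\,k\big(x_i,\pi_{x_i}(x_i-x_j)/\delta\big)\,w_j,&|x_i-x_j|\le L\delta,\\[3pt]
K(x_i,x_j)\,w_j,&|x_i-x_j|>L\delta .
\end{cases}
\end{equation}
With $P_i$ the fit of degree less than $r$, the Nystr\"om matrix is defined by
\begin{equation}\label{eq:scheme}
\boxed{(\bA v)_i=\sum_j\bM(i,j)\big(v_j-(P_iv)(x_j)\big)+\big((A+\cD_\delta)P_iv\big)(x_i).}
\end{equation}
Since $P_iv$ depends only on the values of $v$ in $B(x_i,\rho_0h)$, this matrix satisfies \eqref{eq:local} with $\rho=\max(L^2,\rho_0)$.

\begin{remark}[Computing the weights]\label{rmk:cost}
Every element of $\cP_i$ is a polynomial of degree less than $r$ in the Cartesian coordinates of $\RR^3$. All weights can therefore be obtained by applying $\bM$ and $A+\cD_\delta$ to one finite list of monomials, which does not depend on $h$. The products with $\bM$ amount to a fixed number of kernel summations. The results are needed only with accuracy $O(h^q)$; see \eqref{eq:theta}. Any sufficiently accurate singular quadrature can supply the values of $A$ on the monomials, whether or not it is stable.
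\end{remark}

\section{Stability of the corrected rule}\label{sc:stability}

Let $Ev$ be the measure with mass $w_jv_j$ at $x_j$. Since $\delta\ge h$, duality and \eqref{eq:sampling} give
\begin{equation}\label{eq:E}
|Ev|_\delta\lesssim\|v\|_{0,h}.
\end{equation}
The uncorrected Nystr\"om matrix of $A_\delta$ is $\bM_0=\delta^{-m}b+RK_\delta E$, where $b$ acts on nodal vectors by pointwise multiplication.

On irregular nodes, quadrature errors can alias high frequencies to low ones. We therefore split each residual into a nodal part and a part that is smoothed by $K_\delta$. For a nodal vector $e$ and $g\in H^{-2}$, put
\[
\cJ(e,g)=\delta^{-m}e+RK_\delta g,\qquad\|(e,g)\|=\|e\|_{0,h}+|g|_\delta .
\]
We also write $[u]_\delta=\sum_{s=r}^q\delta^s\|u\|_s$.

\begin{lemma}\label{lem:error}
For $h\le h_0(L)$, the following hold with constants that are \emph{independent of $L$}.
\begin{itemize}
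\item[(i)] $\|(\bA-\bM_0)v\|_{0,h}\lesssim L^{-1}\delta^{-m}\|v\|_{0,h}$.
\item[(ii)] There are linear maps $u\mapsto e[u]$ and $u\mapsto g[u]$ on smooth functions such that
\[
\bA Ru-RA_\delta u=\cJ(e[u],g[u]),\qquad\|(e[u],g[u])\|\lesssim L^{-q}[u]_\delta .
\]
\end{itemize}
\end{lemma}

The proof is given in Appendix \ref{app:error}. The small factors in $L$ allow us to invert $\bA$.

\begin{theorem}\label{thm:inverse}
For every regularization there is an $L_0$ with the following property. Fix $L\ge L_0$. Then for all small $h$, the matrix $\bA$ is invertible, and for each pair $(e,g)$ there is a pair $(e',g')$ with
\begin{equation}\label{eq:inverse}
\bA^{-1}\cJ(e,g)=e'+RW_\delta g',\qquad\|(e',g')\|\lesssim\|(e,g)\| .
\end{equation}
In addition,
\begin{equation}\label{eq:upper}
\|\bA v\|_{m_-,h}\lesssim\|v\|_{m_+,h}.
\end{equation}
\end{theorem}

\begin{proof}
Given $(e,g)$, put
\[
u=W_\delta(g-Eb^{-1}e),\qquad V(e,g)=b^{-1}e+Ru .
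\]
By (R4) and \eqref{eq:E}, $[u]_\delta\lesssim\|(e,g)\|$. Since $A_\delta u=K_\delta(g-Eb^{-1}e)$, we have
\[
\bM_0b^{-1}e+RA_\delta u=\delta^{-m}e+RK_\delta g=\cJ(e,g).
\]
Consequently $\bA V=\cJ(I+\Theta)$, where
\[
\Theta(e,g)=\big(\delta^m(\bA-\bM_0)b^{-1}e+e[u],\;g[u]\big).
\]
Lemma \ref{lem:error} gives $\|\Theta\|\le C/L$ on the Banach space of pairs, with $C$ independent of $L$. Take $L_0=\max(1,2C)$. Then $\|(I+\Theta)^{-1}\|\le2$ and $\bA V(I+\Theta)^{-1}=\cJ$. The map $\cJ$ is onto, so the square matrix $\bA$ is onto and hence invertible. The formula $\bA^{-1}\cJ=V(I+\Theta)^{-1}$ gives \eqref{eq:inverse}.

From here on $L$ is fixed, so that $\delta$ and $h$ are comparable. By Lemma \ref{lem:kernel}(d) and \eqref{eq:sampling},
\[
\|\cJ(e,g)\|_{m_-,h}\lesssim h^{-m_+}\|(e,g)\| .
\]
Since $\bA v=\cJ\big(bv+\delta^m(\bA-\bM_0)v,\,Ev\big)$, we obtain $\|\bA v\|_{m_-,h}\lesssim h^{-m_+}\|v\|_{0,h}$. This is \eqref{eq:upper} when $m\le0$. When $m=1$, write $v=Ru+e$ as in \eqref{eq:split}. Then (R1) and Lemma \ref{lem:error}(ii) give
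\[
\|\bA v\|_{0,h}\lesssim h^{-1}\|e\|_{0,h}+\|u\|_1+h^2\|u\|_3+h^{-1}[u]_\delta\lesssim\|v\|_{1,h}.\qedhere
\]
\end{proof}

It remains to construct regularizations. This task does not involve the nodes.

\section{First-kind, second-kind and hypersingular equations}\label{sc:elliptic}

In this section, $A$ is elliptic and bijective on $C^\infty(\Gamma,\CC^n)$. Its inverse is then a classical operator of order $-m$ with principal symbol $a^{-1}$. Let $\omega$ be the winding number of $\det a(x,\xi)$ as $\xi$ goes once around the unit circle of $T_x^*\Gamma$. It does not depend on $x$.

\begin{lemma}\label{lem:topology}
If the genus of $\Gamma$ is not one, then $\omega=0$. Whenever $\omega=0$, there are smooth maps $b:\Gamma\to GL_n(\CC)$ and $\tilde a:T^*\Gamma\setminus0\to GL_n(\CC)$ such that
\[
\tilde a(x,\eta)=a(x,\eta)\quad\text{for }|\eta|\le1,\qquad\tilde a(x,\eta)=b(x)\quad\text{for }|\eta|\ge2 .
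\]
\end{lemma}

The proof is in Appendix \ref{app:topology}. In the usual applications no topology is needed. If $a/b$ is positive definite for some constant $b\in\CC\setminus\{0\}$, then $\omega=0$ and one can take
\begin{equation}\label{eq:blend}
\tilde a=\chi(|\eta|)\,a+(1-\chi(|\eta|))\,bI .
\end{equation}

Put $\chi_0(\eta)=\chi(2|\eta|)$, so that $\tilde a=a$ on the support of $\chi_0$. For a symbol $f$, abbreviate $\Op_\delta(f)=\Op(f(x,\delta\xi))$. We define
\[
A_\delta=A\Op_\delta(\chi_0)+\delta^{-m}\Op_\delta\big((1-\chi_0)\tilde a\big).
\]

\begin{lemma}\label{lem:ellreg}
This family is a regularization of $A$, with $\cD_\delta=0$ and $c=\tilde a-b$. Moreover,
\begin{gather}
A_\delta-A=O(\delta^t)\text{ in }\Psi^{m+t}\quad\text{for all }t\ge m_-,\label{eq:H}\\
\|W_\delta g\|_s\lesssim\delta^{-s}|g|_\delta\quad\text{for }s=m_+,\dots,q.\label{eq:Well}
\end{gather}
\end{lemma}

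\begin{proof}
We have $K_\delta=A\Op_\delta(\chi_0)+\delta^{-m}\Op_\delta(c_1)$, where $c_1=(1-\chi_0)\tilde a-b$ belongs to $C_c^\infty(T^*\Gamma)$. The bound on $K_\delta$ in (R1) follows from \eqref{eq:low}. In a chart, for $|\xi|\ge1$, the full symbol of $K_\delta$ is
\[
a(x,\xi)\chi_0(\delta\xi)+\delta^{-m}c_1(x,\delta\xi)+O\big(|\xi|^{m-1}+\delta^{-m}|\xi|^{-1}\big).
\]
This gives (R3) with $c=\chi_0a+c_1=\tilde a-b$. Next,
\[
H_\delta:=A_\delta-A=-A\Op_\delta(1-\chi_0)+\delta^{-m}\Op_\delta\big((1-\chi_0)\tilde a\big).
\]
Both symbols on the right lie in $S^0$ and vanish near $\eta=0$. So \eqref{eq:high} gives \eqref{eq:H}, and with it (R2) and the rest of (R1). It also gives
\begin{equation}\label{eq:Hlead}
H_\delta-\delta^{-m}\Op_\delta(\tilde a-a)=O(\delta^t)\text{ in }\Psi^{m+t-1},\qquad t\ge m_- .
\end{equation}

Apply the same construction to $A^{-1}$ and $\tilde a^{-1}$. The result is a family $B_\delta=A^{-1}+H'_\delta$. For $t\ge m_+$ we have $H'_\delta=O(\delta^t)$ in $\Psi^{-m+t}$, with leading part $\delta^m\Op_\delta(\tilde a^{-1}-a^{-1})$ in the sense of \eqref{eq:Hlead}. Now
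\[
A_\delta B_\delta-I=AH'_\delta+H_\delta A^{-1}+H_\delta H'_\delta .
\]
Each term on the right is $O(\delta)$ in $\Psi^1$. For the first two, take $t=1$. For the third, take exponents $t\ge m_-$ and $t'\ge m_+$ with $t+t'=1$, which is possible because $|m|\le1$. The three leading symbols add up to
\[
a(\tilde a^{-1}-a^{-1})+(\tilde a-a)a^{-1}+(\tilde a-a)(\tilde a^{-1}-a^{-1})=0,
\]
where everything is evaluated at $(x,\delta\xi)$. Hence $A_\delta B_\delta-I=O(\delta)$ in $\Psi^0$. For small $\delta$, a Neumann series inverts $A_\delta B_\delta$ with uniform bounds on $H^t$, $t=0,\dots,q+1$.

Put $W_\delta g=B_\delta F$ with $F=(A_\delta B_\delta)^{-1}K_\delta g$, so that $A_\delta W_\delta=K_\delta$. By Lemma \ref{lem:kernel}(d), whose proof uses only (R1), we have $\|F\|_t\lesssim\delta^{-m-t}|g|_\delta$ for $t=m_-,\dots,q+1$. Thus, for $s=m_+,\dots,q$,
\[
\|W_\delta g\|_s\lesssim\|F\|_{s-m}+\delta^{m_+}\|F\|_{s+m_-}\lesssim\delta^{-s}|g|_\delta .
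\]
This is \eqref{eq:Well}, and it contains (R4).
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:elliptic}
Let $\Gamma\subset\RR^3$ be a smooth closed connected surface, with a family of rules of order $q\ge4$. Let $A$ be an elliptic classical pseudodifferential operator of order $m\in\{-1,0,1\}$ that is bijective on $C^\infty(\Gamma,\CC^n)$. If $\Gamma$ has genus one, assume that $\omega=0$.

Then, for fixed sufficiently large $L$ and all small $h$, the locally corrected matrix \eqref{eq:scheme} built from Lemma \ref{lem:ellreg} satisfies
\begin{equation}\label{eq:stable}
C^{-1}\|v\|_{m_+,h}\le\|\bA v\|_{m_-,h}\le C\|v\|_{m_+,h}.
\end{equation}
In particular, its spectral condition number is $O(h^{-|m|})$. If $A\sigma=f$ with $f$ smooth, then the solution $\sigma_h=\bA^{-1}Rf$ of \eqref{eq:system} satisfies
\begin{equation}\label{eq:rate}
\|\sigma_h-R\sigma\|_{m_+,h}\le C\,h^{\,q-1-m_-}\|\sigma\|_q .
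\end{equation}
Neither $C$ nor the bound on the number of corrected entries per row depends on $h$.
\end{theorem}

\begin{proof}
The upper bound in \eqref{eq:stable} is \eqref{eq:upper}. By \eqref{eq:inverse}, \eqref{eq:Well} and \eqref{eq:sampling},
\begin{equation}\label{eq:invell}
\|\bA^{-1}\cJ(e,g)\|_{m_+,h}\lesssim h^{-m_+}\|(e,g)\| .
\end{equation}
Since $v=\cJ(\delta^mv,0)$, we get $\|\bA^{-1}v\|_{m_+,h}\lesssim h^{-m_-}\|v\|_{0,h}$. For $m\ge0$ this is the lower bound in \eqref{eq:stable}.

For smooth $u$, Lemma \ref{lem:error} gives $\bA Ru-RAu=\cJ(e[u]+\delta^mRH_\delta u,\,g[u])$. By \eqref{eq:sampling} and \eqref{eq:H}, with $t=q-1$ and $t=q-3$, we have $\|\delta^mRH_\delta u\|_{0,h}\lesssim\delta^r\|u\|_r$. Hence \eqref{eq:invell} yields
\begin{equation}\label{eq:master}
\|Ru-\bA^{-1}RAu\|_{m_+,h}\lesssim h^{-m_+}[u]_\delta .
\end{equation}
Taking $u=\sigma$ proves \eqref{eq:rate}, because $r-m_+=q-1-m_-$.

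It remains to prove the lower bound for $m=-1$. Write $v=RF+e$ as in \eqref{eq:split}, and put $u=A^{-1}F$. Then $\|u\|_s\lesssim h^{-s}\|v\|_{1,h}$ for $s=0,\dots,q$. By \eqref{eq:master} and \eqref{eq:sampling},
\[
\|\bA^{-1}v\|_{0,h}\lesssim h^{-1}\|e\|_{0,h}+\|Ru\|_{0,h}+[u]_\delta\lesssim\|v\|_{1,h}.\qedhere
\]
\end{proof}

\begin{remark}[Classical operators]
Formula \eqref{eq:blend} applies to the single-layer, second-kind and hypersingular operators of Laplace, Helmholtz, Stokes and isotropic elasticity, and to the Brakhage--Werner and Burton--Miller equations. A finite-dimensional null space is removed in the usual way, by adding a finite-rank operator with smooth kernel to $A$. Connectedness is used only in Lemma \ref{lem:topology}, so for these operators $\Gamma$ may have several components.
\end{remark}

\begin{remark}[Calder\'on preconditioning]
Let $\bA_1$ and $\bA_{-1}$ be the matrices of two such operators, of orders $1$ and $-1$, on the same nodes. By \eqref{eq:stable}, the product $\bA_1\bA_{-1}$ has a spectral condition number bounded independently of $h$. No dual mesh is involved.
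\end{remark}

\begin{remark}[The torus]
The condition $\omega=0$ excludes operators such as invertible perturbations of $\partial/\partial\bar z$ on a flat torus. Their local lattice discretizations are known to suffer from spurious modes \cite{NN}. We do not study this case.
\end{remark}

\section{The electric field and combined field equations}\label{sc:maxwell}

Let $S$ be the single-layer operator with kernel $\Phi=e^{\ii\kappa|x-y|}/(4\pi|x-y|)$, where $\kappa>0$, and let $\mathbf n$ be the outward normal. For tangential fields $u$ and a parameter $\tau\ge0$, consider
\begin{equation}\label{eq:CFIE}
Au=\nabla_\Gamma S\dv u+\kappa^2(Su)_{\tan}+\ii\tau\big(\tfrac12u-A_{\rm mag}u\big),\qquad A_{\rm mag}u=\mathrm{p.v.}\;\mathbf n\times\operatorname{curl}Su .
\end{equation}
This is the EFIE operator for $\tau=0$ and the combined field operator for $\tau>0$. Off the diagonal, the kernel of the first two terms is the tangential part of the dyadic Green's function $(\kappa^2I+\nabla\nabla^T)\Phi$. Recall that $S$ and $A_{\rm mag}$ belong to $\Psi^{-1}$, and that $S$ has principal symbol $1/(2|\xi|)$ \cite{Nedelec}. Thus $m=1$ and $r=q$. The symbol $a=-\xi\xi^T/(2|\xi|)$ has rank one, so Theorem \ref{thm:elliptic} does not apply.

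We assume that $A$ is injective on smooth fields. This holds for every $\kappa>0$ if $\tau>0$, and away from the interior Maxwell resonances if $\tau=0$ \cite{MH,BH}. The complexified tangent bundle of $\Gamma$ has zero first Chern class and is therefore trivial. We fix a smooth unitary frame and regard tangential fields as $\CC^2$-valued functions. Property \eqref{eq:local} does not depend on the frame.

We use the Hodge decomposition, as in the Galerkin theory \cite{BH}. Let $J=\mathbf n\times$, let $\Delta_\Gamma^{-1}$ be the pseudoinverse of $\Delta_\Gamma$, and put
\[
Q=\nabla_\Gamma\Delta_\Gamma^{-1}\dv,\qquad\Lambda_1=(I-\nabla_\Gamma\dv+J\nabla_\Gamma\dv J)^{1/2}.
\]
Then $Q\in\Psi^0$ is the orthogonal projection onto gradients, and it commutes with $\Lambda_1$. The norm $\|\Lambda_1^su\|_0$ is equivalent to $\|u\|_s$.

If $f$ ranges over a bounded set of symbols of order $s$ on $\RR$, then $f(\Lambda)$ is bounded in $\Psi^s$. It has leading symbol $f((1+|\xi|^2)^{1/2})$, with a remainder bounded in $\Psi^{s-1}$ \cite[Ch.~XII, \S1]{Taylor}. The same is true of $f(\Lambda_1)$, since
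\[
f(\Lambda_1)=\nabla_\Gamma f(\Lambda)\Delta_\Gamma^{-1}\dv-J\nabla_\Gamma f(\Lambda)\Delta_\Gamma^{-1}\dv J+f(1)Q_H,
\]
where $Q_H$ is the finite-rank projection onto harmonic fields. In particular, the rules \eqref{eq:low} and \eqref{eq:high} apply to $f(\delta\Lambda_1)$.

Let $\nu=\lfloor(q-1)/2\rfloor$ and $\psi(t)=t^{2\nu}\chi(t)+1-\chi(t)$. We define
\[
A_\delta=A\,\chi(\delta\Lambda_1)+\ii\,\delta^{-1}\psi(\delta\Lambda_1).
\]
The factor $\ii$ matters. At high frequencies the EFIE is negative on gradients and positive on solenoidal fields, so a real term of either sign would create zeros.

\begin{lemma}\label{lem:maxreg}
This family is a regularization of \eqref{eq:CFIE}, with
\[
b=\ii I,\qquad\cD_\delta=\ii\,\delta^{2\nu-1}\Lambda_1^{2\nu},\qquad c(x,\eta)=\chi(|\eta|)\,a(x,\eta)+\ii\big(\psi(|\eta|)-1\big)I .
\]
Moreover, $A_\delta-A=O(\delta^{2\nu-1})$ in $\Psi^{2\nu}$. For small $\delta$, the operator $A_\delta$ is invertible, and
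\begin{equation}\label{eq:maxinv}
\|A_\delta^{-1}F\|_s\lesssim\|F\|_{s+1}\quad(s=0,\dots,q),\qquad
[A_\delta^{-1}F]_\delta\lesssim\delta^2\|F\|_1+\delta^{q+1}\|F\|_q .
\end{equation}
\end{lemma}

\begin{proof}
Since $\psi-1\in C_c^\infty(\RR)$, the bound on $K_\delta$ in (R1) and property (R3) follow as in Lemma \ref{lem:ellreg}. The rest of (R1) holds because $\psi(t)/t$ is bounded. The operator $\Lambda_1^{2\nu}$ is differential, and $\psi(t)-t^{2\nu}$ is a symbol of order $2\nu$ that vanishes near $0$. So \eqref{eq:high} gives (R2) for all $t\ge2\nu-1$. The case $t=2\nu-1$ gives the bound on $A_\delta-A$.

To invert $A_\delta$, we compare $A$ with the model operator
\[
A_*=-\tfrac12\Lambda_1Q+
\begin{cases}
\tfrac12\kappa^2\Lambda_1^{-1}(I-Q),&\tau=0,\\[2pt]
\tfrac12\ii\tau\,(I-Q),&\tau>0 .
\end{cases}
\]
The operator $\nabla_\Gamma S\dv+\frac12\Lambda_1Q$ lies in $\Psi^0$, because the principal symbols cancel. It is unchanged by right multiplication with $Q$. Also, $(S\,\cdot)_{\tan}-\frac12\Lambda_1^{-1}\in\Psi^{-2}$. Hence $A-A_*=N_1Q+N_2$ with $N_1\in\Psi^0$, where
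\[
N_2\in\Psi^{-2},\ A_*^{-1}\in\Psi^1\quad\text{if }\tau=0;\qquad N_2\in\Psi^{-1},\ A_*^{-1}\in\Psi^0\quad\text{if }\tau>0 .
\]
Since $QA_*^{-1}=-2\Lambda_1^{-1}Q$, in both cases
\[
A=(I+\cN)A_*,\qquad\cN\in\Psi^{-1}.
\]
A null vector of $I+\cN$ is smooth, and $A_*^{-1}$ maps it to a null vector of $A$. So $I+\cN$ is injective, and by the Fredholm alternative it is invertible on every $H^t$.

Now write
\[
A_\delta=(I+\cN Z_\delta)Y_\delta,\qquad Y_\delta=A_*\chi(\delta\Lambda_1)+\ii\delta^{-1}\psi(\delta\Lambda_1),\qquad Z_\delta=A_*\chi(\delta\Lambda_1)Y_\delta^{-1}.
\]
The operators $A_*$, $Y_\delta$ and $Z_\delta$ are diagonal in a joint orthonormal eigenbasis of $\Lambda_1$ and $Q$. Consider a basis vector with $\Lambda_1$-eigenvalue $\lambda\ge1$. Its $A_*$-eigenvalue $\alpha$ satisfies $\operatorname{Im}\alpha\ge0$ and $|\alpha|\gtrsim\lambda^{-1}$. Its $Y_\delta$-eigenvalue $\zeta$ therefore satisfies
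\begin{equation}\label{eq:zeta}
|\zeta|^2\ge|\alpha|^2\chi(\delta\lambda)^2+\delta^{-2}\psi(\delta\lambda)^2 .
\end{equation}
For $0\le t\le1$ we have $\chi(t)=1$ and $\psi(t)=t^{2\nu}$, while $\psi(t)\ge1$ for $t\ge1$. Since $q-2\nu\ge1$, it follows that $Y_\delta$ is invertible and that
\begin{equation}\label{eq:mult}
|\zeta|^{-1}\lesssim\lambda,\qquad(\delta\lambda)^q|\zeta|^{-1}\le\delta\big(\delta\lambda+(\delta\lambda)^q\big).
\end{equation}

By \eqref{eq:zeta}, the eigenvalues of $Z_\delta$ have modulus at most one. Each of them tends to $1$ as $\delta\to0$, because $\delta^{2\nu-1}\lambda^{2\nu}\to0$. Hence $\Lambda_1^{-1}(Z_\delta-I)\to0$ in norm, and so $\cN Z_\delta\to\cN$ in norm on each $H^t$. Thus $(I+\cN Z_\delta)^{-1}$ is uniformly bounded on $H^t$ for $t=0,\dots,q+1$ and small $\delta$. Together with \eqref{eq:mult}, this proves \eqref{eq:maxinv}. Finally, (R4) holds with $W_\delta=A_\delta^{-1}K_\delta$, by the second bound in \eqref{eq:maxinv} and Lemma \ref{lem:kernel}(d).
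\end{proof}

The second main result follows.

\begin{theorem}\label{thm:maxwell}
Let $\Gamma\subset\RR^3$ be a smooth closed connected surface of any genus, with a family of rules of order $q\ge4$. Let $A$ be the operator \eqref{eq:CFIE}, with $\kappa>0$ and $\tau\ge0$, and suppose that $A$ is injective on smooth tangential fields.

Then, for fixed sufficiently large $L$ and all small $h$, the locally corrected matrix \eqref{eq:scheme} built from Lemma \ref{lem:maxreg} satisfies
\begin{equation}\label{eq:maxstable}
\|\bA v\|_{0,h}\le C\|v\|_{1,h},\qquad\|\bA^{-1}v\|_{0,h}\le C\|v\|_{1,h}.
\end{equation}
In particular, its spectral condition number is $O(h^{-2})$. If $A\sigma=f$ with $\sigma$ smooth, then $\sigma_h=\bA^{-1}Rf$ satisfies
\[
\|\sigma_h-R\sigma\|_{0,h}\le C\,h^{q-3}\|\sigma\|_{q+2}.
\]
For odd $q$, the exponent improves to $q-2$.
\end{theorem}

The two bounds in \eqref{eq:maxstable} mirror the fact that the EFIE operator and its inverse both have order one.

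\begin{proof}
The first bound is \eqref{eq:upper}. By \eqref{eq:maxinv} and Lemma \ref{lem:kernel}(d), $\|W_\delta g\|_s\lesssim\delta^{-2-s}|g|_\delta$ for $s=0,2$. So \eqref{eq:inverse} and \eqref{eq:sampling} give $\|\bA^{-1}\cJ(e,g)\|_{0,h}\lesssim h^{-2}\|(e,g)\|$. With Lemma \ref{lem:error}(ii), we obtain
\begin{equation}\label{eq:maxmaster}
\|\bA^{-1}e\|_{0,h}\lesssim h^{-1}\|e\|_{0,h},\qquad\|Ru-\bA^{-1}RA_\delta u\|_{0,h}\lesssim h^{-2}[u]_\delta .
\end{equation}

Write $v=RF+e$ as in \eqref{eq:split}, and put $u=A_\delta^{-1}F$. This function is smooth, since $K_\delta$ is smoothing. By \eqref{eq:maxinv}, we have $\|Ru\|_{0,h}\lesssim\|F\|_1+h^2\|F\|_3\lesssim\|v\|_{1,h}$ and $[u]_\delta\lesssim h^2\|v\|_{1,h}$. Now \eqref{eq:maxmaster} gives the second bound in \eqref{eq:maxstable}.

For the error estimate, take $u=A_\delta^{-1}f$. By \eqref{eq:maxmaster} and \eqref{eq:maxinv},
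\[
\|Ru-\sigma_h\|_{0,h}\lesssim h^{q-2}\|u\|_q\lesssim h^{q-2}\|f\|_{q+1}\lesssim h^{q-2}\|\sigma\|_{q+2}.
\]
Furthermore, $\sigma-u=A_\delta^{-1}(A_\delta-A)\sigma$, so that
\[
\|R(\sigma-u)\|_{0,h}\lesssim\|\sigma-u\|_2\lesssim\|(A_\delta-A)\sigma\|_3\lesssim h^{2\nu-1}\|\sigma\|_{2\nu+3}.
\]
The claim follows, since $2\nu=q-2$ for even $q$ and $2\nu=q-1$ for odd $q$.
\end{proof}

\section{Conclusion}

On smooth closed surfaces, arbitrary order, a bounded number of corrections per row, and stability can be achieved together. This holds on any quasi-uniform nodes, for elliptic equations of orders $-1$, $0$ and $1$, and for the electric field and combined field equations. The same formulae \eqref{eq:M}--\eqref{eq:scheme} serve in every case.

The results have several limitations. They concern the matrices constructed here, and do not assert that other corrected rules are stable. The threshold for $L$ is not computed, and the bound on the stencil radius is probably far from sharp. We report no numerical experiments. The constants depend on the order and on the wavenumber. Edges, corners and graded meshes are not covered, and would require a regularization scale that varies over the surface.

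\appendix

\section{Proof of the local error estimates}\label{app:error}

Here we prove Lemma \ref{lem:error}. All constants are independent of $L$, while $h$ is small depending on $L$. We will often use the identity $r-m=q-1$.

\paragraph{Splitting the error.}
Put $\bT=\bM-\bM_0$. We apply Lemma \ref{lem:kernel}(b) to the far entries. We apply Lemma \ref{lem:kernel}(c), with $h\le h_0(L)$, to the near entries. This gives
\begin{equation}\label{eq:T}
|\bT(i,j)|\lesssim h^2\delta^{2q}\big(L\delta+|x_i-x_j|\big)^{-2-m-2q}\qquad\text{for all }i,j .
\end{equation}

By (Q2) and the Hahn--Banach theorem, there are uniformly bounded functions $\beta_\alpha\in L^\infty(\Gamma)$ such that
\[
\sum_jw_j\varphi(x_j)-\int_\Gamma\varphi\,\d S=h^q\sum_{|\alpha|\le q}\int_\Gamma\beta_\alpha X^\alpha\varphi\,\d S
\]
for all smooth $\varphi$. Take $\varphi=K_\delta(x_i,\cdot)u$ and apply the Leibniz rule. We obtain
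\[
(\bM Ru)_i-(A_\delta u)(x_i)=(\bT Ru)_i+h^q\sum_{|\alpha|+|\gamma|\le q}\int_\Gamma\beta_{\alpha\gamma}(y)\,X_y^\alpha K_\delta(x_i,y)\,X^\gamma u(y)\,\d S(y),
\]
with uniformly bounded $\beta_{\alpha\gamma}$ that do not depend on $i$ or $u$. The terms with $|\gamma|>r$ add up to $(K_\delta g[u])(x_i)$, where
\[
g[u]=h^q\sum_{|\gamma|>r,\ |\alpha|+|\gamma|\le q}(X^\alpha)^t\big(\beta_{\alpha\gamma}X^\gamma u\big)
\]
and $t$ denotes the transpose. In this sum $|\alpha|\le-m\le1$, so it is empty when $m=1$. Thus
\begin{equation}\label{eq:g}
|g[u]|_\delta\lesssim h^q\sum\delta^{-|\alpha|}\|u\|_{|\gamma|}\lesssim L^{-q}[u]_\delta .
\end{equation}
Let $\ell_i(u)$ be the sum of $(\bT Ru)_i$ and the terms with $|\gamma|\le r$. Then
\begin{equation}\label{eq:ell}
(\bM Ru)_i-(A_\delta u)(x_i)=\ell_i(u)+(K_\delta g[u])(x_i).
\end{equation}

For $p\in\cP_i$, put $\vartheta_i(p)=((A+\cD_\delta-A_\delta)p)(x_i)-(K_\delta g[p])(x_i)$. By \eqref{eq:scheme} and \eqref{eq:ell},
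\begin{equation}\label{eq:rewrite}
(\bA v)_i=(\bM v)_i-\ell_i(P_iv)+\vartheta_i(P_iv).
\end{equation}
Polynomials $p\in\cP_i$ with coefficients of size at most one form a bounded set in $C^\infty(\Gamma)$, uniformly in $i$. On this set, the first term of $\vartheta_i(p)$ is $O(\delta^t)$ for every $t$, by (R2). The second is $O(h^q\log(1/\delta))$, by Lemma \ref{lem:kernel}(a) and the inequality $m+|\alpha|\le0$. So, for such $p$ and small $h$,
\begin{equation}\label{eq:theta}
|\vartheta_i(p)|\le h^q/\delta=L^{-q}\delta^{r-m}.
\end{equation}
Errors of size $O(h^q)$ in the moments, as in Remark \ref{rmk:cost}, can be absorbed into $\vartheta_i$ without changing this bound.

\paragraph{A bound for $\ell_i$.}
Let $0\le s\le r$ and $\mu\ge0$. We say that a smooth function $\varphi$ has \emph{growth $(s,\mu)$} at $x_i$ if
\[
\int_{B(x_i,\varrho)}|X^\gamma\varphi|\,\d S\lesssim\mu\,\varrho^{2+s-|\gamma|}\qquad\text{for }|\gamma|\le r,\quad h\le\varrho\le4\operatorname{diam}\Gamma .
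\]
We claim that this implies
\begin{equation}\label{eq:growth}
|\ell_i(\varphi)|\lesssim\mu\,L^{-q}\delta^{s-m}.
\end{equation}
Decompose $\Gamma$ into $B(x_i,\delta)$ and dyadic annuli of radii $\varrho\ge\delta$. By Lemma \ref{lem:kernel}(a), the integral terms of $\ell_i(\varphi)$ are bounded by a constant times
\[
\mu h^q\sum_{\alpha,\gamma}\sum_{\varrho\ge\delta}\varrho^{s-m-|\alpha|-|\gamma|}\lesssim\mu h^q\sum_{\varrho\ge\delta}\varrho^{s-m-q}\lesssim\mu L^{-q}\delta^{s-m}.
\]
Here we used $\varrho\lesssim1$ and $s-m-q\le-1$. Since $r\ge2$, inequality \eqref{eq:point} gives $\sum_{x_j\in B(x_i,\varrho)}h^2|\varphi(x_j)|\lesssim\mu\varrho^{2+s}$. So \eqref{eq:T} yields
\[
|(\bT R\varphi)_i|\lesssim\mu\,\delta^{2q}\sum_{\varrho\ge L\delta}\varrho^{s-m-2q}\lesssim\mu\,L^{s-m-2q}\delta^{s-m}\le\mu\,L^{-q}\delta^{s-m}.
\]
This proves \eqref{eq:growth}.

\paragraph{Proof of part (i).}
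By \eqref{eq:T} and (Q1), the absolute row and column sums of $\bT$ are $O(L^{-m-2q}\delta^{-m})$. Schur's test gives the same bound for its norm.

A monomial $z_i^\gamma$ of degree $s\le r-1\le q-1$ has growth $(s,1)$. By \eqref{eq:fit}, \eqref{eq:theta} and \eqref{eq:growth},
\[
|\ell_i(P_iv)|+|\vartheta_i(P_iv)|\lesssim\sum_{s=0}^{r-1}h^{-s}L^{-q}\delta^{s-m}\max_{x_j\in B(x_i,\rho_0h)}|v_j|\lesssim L^{-1}\delta^{-m}\max_{x_j\in B(x_i,\rho_0h)}|v_j| .
\]
Each node lies in a bounded number of the balls $B(x_i,\rho_0h)$. Hence (i) follows from \eqref{eq:rewrite}.

\paragraph{Proof of part (ii).}
Put $p_i=P_iRu$. By \eqref{eq:ell} and \eqref{eq:rewrite}, we have $\bA Ru-RA_\delta u=\cJ(e[u],g[u])$ with
\[
e[u]_i=\delta^m\big(\ell_i(u-p_i)+\vartheta_i(p_i)\big).
\]
Let $U=\sum_{|\gamma|\le r}|X^\gamma u|$, and let $U^*(x)=\sup_{\varrho>0}\varrho^{-2}\int_{B(x,\varrho)}U\,\d S$ be its maximal function. Fix any $x\in B(x_i,h)$ and put $\mu=U^*(x)$. Let $p\in\cP_i$ be the Taylor polynomial of $u$ at $x$ in the chart $z_i$. Its coefficients are $O(\mu)$, since $U$ is continuous and therefore $U(x)\lesssim\mu$.

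We claim that $u-p$ has growth $(r,\mu)$. In the chart, for $|\gamma|<r$, Taylor's formula gives
\[
|\partial^\gamma(u-p)(y)|\lesssim|y-x|^{r-|\gamma|}\int_0^1U(x+t(y-x))\,\d t .
\]
For each $t$, the integral of $U(x+t(y-x))$ over the disc $|y-x|\le2\varrho$ is $O(\varrho^2\mu)$. For $|\gamma|=r$ we have $\partial^\gamma p=0$, and the required bound is immediate. This proves the claim for $\varrho$ below a fixed radius. For larger $\varrho$ it follows from $\int_\Gamma U\,\d S\lesssim\mu$ and the bound on the coefficients of $p$.

By \eqref{eq:point}, we now have $|(u-p)(x_j)|\lesssim h^r\mu$ at the nodes in $B(x_i,\rho_0h)$. Since $p_i-p=P_iR(u-p)$, inequality \eqref{eq:fit} shows that the coefficient of $z_i^\gamma$ in $p_i-p$ is $O(h^{r-|\gamma|}\mu)$. Hence $p_i-p$ has growth $(r,\mu)$, and so does $u-p_i$. The coefficients of $p_i$ are $O(\mu)$. By \eqref{eq:theta} and \eqref{eq:growth},
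\[
|e[u]_i|\lesssim L^{-q}\delta^r\inf_{x\in B(x_i,h)}U^*(x).
\]
We square, sum over $i$, and apply (Q1) and the Hardy--Littlewood maximal theorem. The result is
\[
\|e[u]\|_{0,h}\lesssim L^{-q}\delta^r\|U^*\|_{L^2}\lesssim L^{-q}\delta^r\|u\|_r .
\]
Together with \eqref{eq:g}, this proves (ii). \qed

\section{Deformation of the principal symbol}\label{app:topology}

Here we prove Lemma \ref{lem:topology}. Let $\Sigma$ be the unit cotangent bundle of $\Gamma$, which is a closed connected oriented $3$-manifold.

Let $e_\Gamma$ be the Euler characteristic of $\Gamma$. On the complement of a small disc there is a unit covector field $\xi(x)$. By the Poincar\'e--Hopf theorem, it turns $e_\Gamma$ times along the boundary circle of the disc. The function $\det a(x,\xi(x))$ therefore has winding number $\pm e_\Gamma\omega$ along this circle. This function has no zeros on the complement of the disc, which the circle bounds. So $e_\Gamma\omega=0$, and $\omega=0$ unless the genus is one.

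Now assume that $\omega=0$. On each fiber of $\Sigma$, the function $\det a$ has a continuous logarithm. Let $\beta(x)$ be the exponential of its mean, which does not depend on the branch. Then $\det a=\beta e^{\phi}$ for a smooth function $\phi$ on $\Sigma$. Put
\[
b=\operatorname{diag}(\beta,1,\dots,1),\qquad a'=\operatorname{diag}(\det a,1,\dots,1)^{-1}a:\ \Sigma\to SL_n(\CC).
\]
Scaling $\phi$ to zero shows that $a|_\Sigma$ is homotopic to $b\,a'$. It suffices to show that $a'$ is null-homotopic. This is trivial for $n=1$, so let $n\ge2$.

We use two classical facts. First, $SL_n(\CC)$ is $2$-connected with $\pi_3=\ZZ$. By the Hopf--Whitney classification theorem \cite[Ch.~V]{Whitehead}, maps $\Sigma\to SL_n(\CC)$ are therefore classified up to homotopy by the integer
\[
\deg a'=\frac1{24\pi^2}\int_\Sigma\operatorname{tr}\big((a'^{-1}\d a')^3\big).
\]
Second, by the Atiyah--Singer index theorem \cite{AS}, a system on a closed oriented surface with symbol $a'$ has index $\pm\deg a'$. (The Todd class of the complexified tangent bundle equals $1$ in this dimension.)

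Both $A$ and multiplication by $b$ are invertible, so both have index zero. The index is homotopy invariant and additive under composition. Hence $\deg a'=0$, and $a'$ is null-homotopic.

We conclude that there is a smooth homotopy $a_t:\Sigma\to GL_n(\CC)$ with $a_0=a|_\Sigma$ and $a_1=b$. The function
\[
\tilde a(x,\eta)=|\eta|^{m\chi(|\eta|)}\,a_{1-\chi(|\eta|)}\big(x,\eta/|\eta|\big)
\]
has the required properties. \qed

\end{document}
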